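\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Sig}{\Sigma_T}
\newcommand{\glr}{\mathrm{GL}_d(\R)}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[A short proof of the Bernoulli property]{A short proof of the Bernoulli
property for subadditive equilibrium states}
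\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Call and Park on the Bernoulli property
of subadditive equilibrium states and of measures with local product structure.
We splice the future of one point to the past of another, and apply the mean
ergodic theorem to the product system. This produces a Weak Bernoulli generator,
and needs only total ergodicity in place of the $K$-property.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that the subadditive equilibrium states of a large
class of matrix cocycles are \textit{Bernoulli}, that is, measurably isomorphic to
Bernoulli shifts. The result is due to Call and Park \cite{CP}, who derive it from
a general theorem on measures with local product structure. We reprove both.

Since the work of Ornstein and Weiss \cite{OW73}, the usual route to the Bernoulli
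property in hyperbolic dynamics has had two stages. One first establishes the
$K$-property. One then verifies the Very Weak Bernoulli condition, by covering most
of the space with rectangles on which the measure is nearly a product and matching
points along stable sets. See \cite{CH,OW98} for smooth measures, and \cite{Al} for
hyperbolic measures with local product structure.

For equilibrium states of locally constant cocycles, the Bernoulli property was
proved under different hypotheses by Piraino \cite{Pi} and Morris \cite{Mo}. For
fiber-bunched cocycles, Call and Park carried out the first stage in \cite{CPK} and
the second in \cite{CP}. More recently, Mohammadpour and Varandas \cite{MV} used
transfer operators to obtain $\psi$-mixing for the norm potentials of $1$-typical
cocycles. The following is \cite[Theorem A]{CP}; the terms are defined in
\S\ref{sec: prelim}.

\begin{thmx}\label{thm: A}
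Let $\A\colon\Sig\to\glr$ be a fiber-bunched cocycle over a mixing subshift of
finite type.
\begin{enumerate}
\item If $\A$ is strongly bunched and irreducible, and the unique equilibrium state
of the norm potential $\Phi_\A$ is totally ergodic, then this measure is Bernoulli.
\item If $\A$ is typical, then for every $s\ge0$ the unique equilibrium state of
the singular value potential $\Phi^s_\A$ is Bernoulli.
\end{enumerate}
\end{thmx}

These measures satisfy a one-sided multiplicativity bound, so that Theorem
\ref{thm: A} reduces to a statement about shifts.

\begin{thmx}\label{thm: B}
Let $\mu$ be a totally ergodic measure on $(\Sig,\sigma)$. Suppose that, for some
$C>0$ and all words $\I,\J$,
\begin{equation}\label{eq: submult}
\mu([\I\J])\le C\mu([\I])\mu([\J]).
\end{equation}
Then $\mu$ is Bernoulli.
\end{thmx}

The third result concerns metric Anosov systems, also called Smale spaces.

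\begin{thmx}\label{thm: C}
Let $\mu$ be a totally ergodic measure on a metric Anosov system. If $\mu$ has
measurable local product structure at some point, then $\mu$ is Bernoulli.
\end{thmx}

Every $K$-system is totally ergodic, so Theorems \ref{thm: B} and \ref{thm: C}
contain Theorems B, C and 4.1 of \cite{CP}. The assumptions of non-atomicity and
full support made there are not needed.

All three theorems come from one argument. Absolute continuity with respect to a
product lets us choose a random pair $(x,y)$, with a density $h$ relative to
$\mu\times\mu$, so that the point $z$ with the future of $x$ and the past of $y$
has a density $g$ relative to $\mu$. An observer who sees only the remote future
and the remote past cannot tell the pair $(x,y)$ from the pair $(z,z)$, even after
a bounded shift of time. Averaging over such shifts replaces both $h$ and $g$ by
$1$. The observer therefore cannot tell two independent points from a single point,
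and this is the Weak Bernoulli property.

The argument has no coverings by rectangles, approximately measure-preserving maps
or $\bar d$-estimates, and it uses neither the $K$-property nor Markov partitions.
Apart from textbook facts, its only input is the theorem of Friedman and Ornstein
\cite{FO}. For Theorem \ref{thm: A} we also quote, as \cite{CP} does, the
uniqueness and the Gibbs property of the equilibrium states. No result of \cite{CP}
or \cite{CPK} is used.

Several of the ideas are old. Ledrappier \cite{Le} studied the Weak Bernoulli
property by comparing a process with the product of its past and its future. The
closest result we know is that of Berbee \cite{Be}: for an ergodic stationary
process whose $\beta$-mixing coefficients are not all equal to $1$, these
coefficients tend to $1-1/p$, where $p$ is a period of the process. Theorem
\ref{thm: B} can be deduced from this, and we claim no novelty for its statement.
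Averaging over shifts to obtain convergence in total variation is familiar from
coupling theory \cite{AT}. Bowen \cite{Bo} showed that smooth partitions for Anosov
diffeomorphisms are Weak Bernoulli, and our choice of partition is a variant of the
one in \cite[Lemma 4.1]{OW98}. Lemma \ref{lem: wm} is a form of the Hopf argument;
compare \cite{CHT}. Our contribution is the direct proof, in which a single
estimate, \eqref{eq: main}, treats shifts and Smale spaces together.

In \S\ref{sec: prelim} we fix notation and state the results that we quote. In
\S\ref{sec: LPS} we check that the measures above have a product chart. In
\S\ref{sec: Bernoulli} we state an abstract theorem on such measures and prove
three lemmas, and in \S\ref{sec: proof} we prove it and deduce Theorems
\ref{thm: A}--\ref{thm: C}. The last two sections use only
\S\ref{subsec: ergodic} and Definition \ref{defn: chart} until the final deduction.

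\section{Preliminaries}\label{sec: prelim}

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$, and $\mu$ is
an $f$-invariant Borel probability measure. We call $f$ \textit{expansive}, with
constant $c>0$, if $\sup_{n\in\Z}d(f^nx,f^ny)\le c$ implies $x=y$.

\subsection{Metric Anosov systems}\label{subsec: Anosov}

We call $(X,f)$ a \textit{metric Anosov system} if there are $\eps_X>0$,
$\chi\in(0,1)$ and a continuous map $(x,y)\mapsto[x,y]\in X$, defined for
$d(x,y)\le\eps_X$, with the following properties. First,
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad [fx,fy]=f[x,y]
\]
whenever both sides are defined. Second, $f$ contracts distances by the factor
$\chi$ on each local stable set, and $f^{-1}$ does so on each local unstable set.
For $\eps\le\eps_X$ these sets are, respectively,
\[
X^s(x,\eps)=\{y: d(x,y)\le\eps,\ [y,x]=x\},\qquad
X^u(x,\eps)=\{y: d(x,y)\le\eps,\ [x,y]=x\}.
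\]
Iterating, $d(f^nx,f^ny)\le\chi^n\eps$ for $y\in X^s(x,\eps)$ and $n\ge0$, and
likewise for $X^u$ and $f^{-1}$.

By uniform continuity of the bracket and the identities above, we can fix
$\eps'\in(0,\eps_X/2]$ such that
\begin{equation}\label{eq: bracket}
d(x,y)\le\eps'\quad\Longrightarrow\quad
[x,y]\in X^s(x,\eps_X/2)\cap X^u(y,\eps_X/2).
\end{equation}
Then $f$ is expansive with constant $\eps'$. Indeed, suppose
$d(f^nx,f^ny)\le\eps'$ for all $n\in\Z$, and put $w=[x,y]$. Then
$f^nw=[f^nx,f^ny]$ for all $n$. Applying \eqref{eq: bracket} at times $-n$ and $n$
shows that $d(w,x)$ and $d(w,y)$ are at most $\chi^n\eps_X$ for every $n\ge0$, so
$x=w=y$.

\subsection{Symbolic dynamical systems}

Let $T$ be a primitive $q\times q$ matrix of zeros and ones. The mixing subshift of
finite type $\Sig$ consists of the $x\in\{1,\dots,q\}^\Z$ with $T_{x_ix_{i+1}}=1$
for all $i$, and $\sigma$ is the left shift. For a word $\I$ of length $n$, write
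$[\I]=\{x\in\Sig: x_0\dots x_{n-1}=\I\}$, and let $[x]_n=[x_0\dots x_{n-1}]$. Given
$\theta\in(0,1)$, put $d(x,y)=\theta^k$, where $k\ge0$ is maximal such that
$x_i=y_i$ for $|i|<k$. The shift is expansive. We take $\theta=1/2$, except in the
proof of Proposition \ref{prop: typical}.

An inequality $\nu\le C\nu'$ between finite measures on a sequence space holds on
all Borel sets once it holds on the cylinders specifying the coordinates
$-k,\dots,k-1$, for arbitrarily large $k$. This is because every open set is a
countable disjoint union of such cylinders, and the measures are outer regular.

\subsection{Ergodic properties of an invariant measure}\label{subsec: ergodic}

The measure $\mu$ is \textit{totally ergodic} if it is ergodic for every $f^n$,
$n\ge1$. We use the standard fact that $\mu\times\mu$ is ergodic for $f\times f$ if
and only if every eigenfunction of $f$ in $L^2(\mu)$ is almost everywhere constant
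\cite[\S1.7]{Wa}.

For a finite Borel partition $\xi$, let $\xi(x)$ be the atom containing $x$, and
let $\xi_a^b=\bigvee_{i=a}^bf^{-i}\xi$.

\begin{defn}\label{defn: WB}
The partition $\xi$ is \textit{Weak Bernoulli} if
\[
\beta(n):=\sup_{\ell\ge0}\ \sum_{A\in\xi_n^{n+\ell}}\ \sum_{B\in\xi_{-n-\ell}^{-n}}
\big|\mu(A\cap B)-\mu(A)\mu(B)\big|\longrightarrow0\qquad\text{as }n\to\infty.
\]
\end{defn}

\begin{prop}[Friedman and Ornstein \cite{FO}]\label{prop: FO}
If $\xi$ is Weak Bernoulli and the partitions $f^{-n}\xi$, $n\in\Z$, generate the
Borel $\sigma$-algebra, then $\mu$ is Bernoulli.
\end{prop}

\subsection{Matrix cocycles and their equilibrium states}

Let $\A\colon\Sig\to\glr$ be $\alpha$-H\"older. For $n\ge1$ put
$\A^n(x)=\A(\sigma^{n-1}x)\cdots\A(x)$ and $\A^{-n}(x)=\A^n(\sigma^{-n}x)^{-1}$. If
$a_1\ge\dots\ge a_d$ are the singular values of a matrix $A$, set
$\vp^s(A)=a_1\cdots a_{\lfloor s\rfloor}\,a_{\lceil s\rceil}^{\,s-\lfloor s\rfloor}$
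for $0\le s\le d$, and $\vp^s(A)=|\det A|^{s/d}$ for $s>d$. The function $\vp^s$ is
submultiplicative. The \textit{singular value potential} is
$\Phi_\A^s=\{\log\vp^s(\A^n(\cdot))\}_{n\ge1}$, and the \textit{norm potential} is
$\Phi_\A=\Phi_\A^1$. An \textit{equilibrium state} is an invariant probability
measure that maximizes
\[
h_\mu(\sigma)+\lim_{n\to\infty}\frac1n\int\log\vp^s(\A^n(x))\,d\mu(x),
\]
and the maximum is the \textit{pressure} $P$.

The cocycle is \textit{fiber-bunched} if
$\|\A(x)\|\,\|\A(x)^{-1}\|<\theta^{-\alpha}$ for all $x$. In that case the
\textit{holonomies}
\[
H^s_{x,y}=\lim_{n\to\infty}\A^n(y)^{-1}\A^n(x),\qquad
H^u_{x,y}=\lim_{n\to\infty}\A^{-n}(y)^{-1}\A^{-n}(x)
\]
exist when $x,y$ are forward, respectively backward, asymptotic. A fiber-bunched
cocycle is called
\begin{itemize}
\item \textit{strongly bunched} if $d=2$, or if $d\ge3$ and
$\|\A(x)\|\,\|\A(x)^{-1}\|<2^{\alpha/3}$ for all $x$;
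\item \textit{irreducible} if no proper nonzero continuous subbundle of
$\Sig\times\R^d$ is invariant under $\A$ and both holonomies;
\item \textit{typical} (see \cite{Pa}) if there are a periodic point $p$, with
return matrix $R=\A^{\mathrm{per}(p)}(p)$, and a point $w\ne p$ homoclinic to $p$,
such that for $1\le t\le d-1$ the eigenvalues of $R^{\wedge t}$ are simple with
distinct moduli, and $(H^s_{w,p}H^u_{p,w})^{\wedge t}$ has no zero entry in an
eigenbasis of $R^{\wedge t}$.
\end{itemize}

The next proposition is the known result that provides the measures in Theorem
\ref{thm: A}.

\begin{prop}\label{prop: Gibbs}
Let $\A$ be fiber-bunched. Suppose either that $\theta=1/2$, $s=1$ and $\A$ is
strongly bunched and irreducible, or that $\theta\in(0,1)$, $s\ge0$ and $\A$ is
typical. Then $\Phi_\A^s$ has a unique equilibrium state $\mu$. It is ergodic, and
there is $C_0\ge1$ such that
\begin{equation}\label{eq: Gibbs}
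C_0^{-1}\le\frac{\mu([x]_n)}{e^{-nP}\vp^s(\A^n(x))}\le C_0
\qquad\text{for all }x\in\Sig,\ n\ge1.
\end{equation}
\end{prop}

This is Feng's theorem on quasi-multiplicative potentials \cite[Theorem 5.5]{Fe}.
Its hypotheses are verified in \cite{BG,BP} in the first case and in \cite{Pa} in
the second.

We will also need the following fact. It was observed in \cite{CPK}, and we include
a proof.

\begin{prop}\label{prop: typical}
If $\A$ is typical, then the equilibrium state $\mu$ of $\Phi^s_\A$ is totally
ergodic.
\end{prop}

\begin{proof}
Fix $n\ge1$. Reading words of length $n$ as symbols makes $(\Sig,\sigma^n)$ a
mixing subshift of finite type, whose metric with parameter $\theta^n$ is
bi-Lipschitz equivalent to $d$. Over this shift, $\A^n$ is $\alpha$-H\"older and
fiber-bunched, with the same holonomies as $\A$. The point $p$ is still periodic,
$w$ is still homoclinic to it, and the new return matrix is a power of $R$. Hence
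$\A^n$ is typical.

Let $\mu'$ be the $\sigma^n$-ergodic measure given by Proposition
\ref{prop: Gibbs} for $\A^n$, and let $P'$ be the pressure. By \eqref{eq: Gibbs}
for both measures, $\mu([x]_{kn})$ and $e^{k(P'-nP)}\mu'([x]_{kn})$ agree up to a
factor bounded independently of $x$ and $k$. Summing over the cylinders of length
$kn$ gives $P'=nP$. Thus $\mu\le C\mu'$ on these cylinders for some constant $C$.
Since both measures are $\sigma^n$-invariant, the same holds on the translates of
these cylinders by $\sigma^n$, and hence on all Borel sets. So $\mu$ is ergodic for
$\sigma^n$, because $\mu'$ is.
\end{proof}

\section{Measurable Local Product Structure}\label{sec: LPS}

The following definition isolates what the proof uses.

\begin{defn}\label{defn: chart}
A \textit{product chart} for $\mu$ is a Borel set $U\subset X$ with $\mu(U)>0$,
together with an injective Borel map $\pi\colon x\mapsto(x^+,x^-)$ from $U$ to a
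product $Y^+\times Y^-$ of compact metric spaces, such that:
\begin{enumerate}
\item[(P1)] for $x,y\in U$,
\[
x^+=y^+\ \Rightarrow\ \sum_{n\ge0}d(f^nx,f^ny)<\infty,\qquad
x^-=y^-\ \Rightarrow\ \sum_{n\ge0}d(f^{-n}x,f^{-n}y)<\infty;
\]
\item[(P2)] the measure $m=\mu(\,\cdot\cap U)/\mu(U)$ satisfies
$\pi_*m\ll\nu^+\times\nu^-$ for some finite Borel measures $\nu^\pm$ on $Y^\pm$.
\end{enumerate}
\end{defn}

As for any injective Borel map between standard Borel spaces, $\pi(U)$ and
$\pi^{-1}$ are Borel.

In a metric Anosov system, the bracket gives coordinates on the ball $B(p,\eps')$
about any point $p$, namely
\[
x^+=[x,p]\in X^u(p,\eps_X/2),\qquad x^-=[p,x]\in X^s(p,\eps_X/2).
\]
We say that $\mu$ has \textit{measurable local product structure at $p$} if (P2)
holds in these coordinates for some open neighborhood $U\subset B(p,\eps')$ of $p$
with $\mu(U)>0$. In \cite{CP} this is required at almost every point or, for a
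fully supported measure, at one point. In either case $p$ can be taken in the
support of $\mu$, so that we are free to shrink $U$.

\begin{prop}\label{prop: Smale chart}
If $\mu$ has measurable local product structure at a point of a metric Anosov
system, then $\mu$ has a product chart.
\end{prop}

\begin{proof}
The coordinate map is continuous, and it is injective because $[x^+,x^-]=x$. By
\eqref{eq: bracket}, $x^+\in X^s(x,\eps_X/2)$. So if $x^+=y^+$, comparing both
orbits with that of $x^+$ gives $d(f^nx,f^ny)\le\chi^n\eps_X$ for $n\ge0$. The
other half of (P1) follows in the same way from $x^-\in X^u(x,\eps_X/2)$.
\end{proof}

\begin{prop}\label{prop: shift chart}
An invariant measure on $\Sig$ that satisfies \eqref{eq: submult} has a product
chart.
\end{prop}

\begin{proof}
Take $U=\Sig$, $x^+=(x_i)_{i\ge0}$ and $x^-=(x_i)_{i<0}$. The $n$th term of each
sum in (P1) is at most $\theta^n$. Let $\nu^\pm$ be the distribution of $x^\pm$
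under $\mu$. By invariance, \eqref{eq: submult} says that
$\pi_*\mu\le C\,\nu^+\times\nu^-$ on the cylinders specifying the coordinates
$-k,\dots,k-1$. This inequality extends to all Borel sets, which gives (P2).
\end{proof}

\section{Bernoulli property}\label{sec: Bernoulli}

Theorems \ref{thm: A}--\ref{thm: C} all follow from the next result.

\begin{thm}\label{thm: abstract}
Let $f$ be an expansive homeomorphism of a compact metric space, and let $\mu$ be a
totally ergodic measure with a product chart. Then $\mu$ is Bernoulli.
\end{thm}

Fix such a measure and a chart, with $m$ as in (P2). This section contains three
lemmas, and the proof is completed in \S\ref{sec: proof}.

\subsection{Splicing a future to a past}

\begin{lem}\label{lem: splice}
There are a probability measure $Q\ll\mu\times\mu$ on $X\times X$ and a Borel map
$z=z(x,y)\in X$ such that, under $Q$, each of $x,y,z$ has distribution $m$, and
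almost surely
\begin{equation}\label{eq: sum}
\sum_{n\ge0}d(f^nx,f^nz)+\sum_{n\ge0}d(f^{-n}y,f^{-n}z)<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be the density of $\pi_*m$ with respect to $\nu^+\times\nu^-$. The
marginals $m^\pm$ of $\pi_*m$ have densities $\rho^\pm$ with respect to $\nu^\pm$,
and $\rho(a,b)=0$ almost everywhere on the set where $\rho^+(a)\rho^-(b)=0$. Hence
$\pi_*m$ has a density $h_0(a,b)=\rho(a,b)/(\rho^+(a)\rho^-(b))$ with respect to
$m^+\times m^-$. Define
\[
dQ(x,y)=h_0(x^+,y^-)\,dm(x)\,dm(y).
\]
Under $Q$ the pair $(x^+,y^-)$ has distribution $\pi_*m$. So
$z=\pi^{-1}(x^+,y^-)$ is defined almost surely and has distribution $m$. Since
$z^+=x^+$ and $z^-=y^-$, (P1) gives \eqref{eq: sum}. Finally,
$\int h_0(a,b)\,dm^-(b)=1$ for $m^+$-almost every $a$, because $m^+$ is the
marginal of $\pi_*m$. Thus $x$ has distribution $m$, and symmetrically so does $y$.
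\end{proof}

\subsection{Ergodicity of the product}

The next lemma can be skipped if $\mu$ is assumed to have the $K$-property, as in
\cite{CP}, since $K$-systems are mixing.

\begin{lem}\label{lem: wm}
The measure $\mu\times\mu$ is ergodic for $f\times f$.
\end{lem}

\begin{proof}
Let $\phi\circ f=\lambda\phi$ be an eigenfunction. Then $|\lambda|=1$, and by
ergodicity we may assume $|\phi|=1$. For continuous $\psi$ and $n\ge0$, the bound
$m\le\mu/\mu(U)$ gives
\begin{align*}
\int|\phi(x)-\phi(z)|\,dQ&=\int|\phi(f^nx)-\phi(f^nz)|\,dQ\\
&\le\frac{2\|\phi-\psi\|_{L^1(\mu)}}{\mu(U)}+\int|\psi(f^nx)-\psi(f^nz)|\,dQ.
\end{align*}
The last integral tends to $0$ by \eqref{eq: sum}, and $\|\phi-\psi\|_{L^1(\mu)}$
can be made arbitrarily small. So $\phi(x)=\phi(z)$ almost surely. Reversing time,
$\phi(y)=\phi(z)$ almost surely as well.

Since $Q\ll\mu\times\mu$, the set $\{\phi(x)=\phi(y)\}$ has positive
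$\mu\times\mu$-measure. By Fubini's theorem, some level set $E$ of $\phi$ has
positive $\mu$-measure. By Poincar\'e recurrence, $\mu(E\cap f^{-n}E)>0$ for some
$n\ge1$, which forces $\lambda^n=1$. Then $\phi$ is $f^n$-invariant, and so it is
constant by total ergodicity.
\end{proof}

\subsection{Choice of a partition}

\begin{lem}\label{lem: partition}
For every $\delta>0$ there is a finite Borel partition $\xi$, with atoms of
diameter at most $\delta$, such that $Q$-almost surely
\begin{equation}\label{eq: names}
\xi(f^ix)=\xi(f^iz)\quad\text{and}\quad\xi(f^{-i}y)=\xi(f^{-i}z)
\end{equation}
for all sufficiently large $i$.
\end{lem}

\begin{proof}
Fix $p\in X$. Say that a ball \textit{cuts} a pair of points if it contains exactly
one of them. The radii $r$ for which $B(p,r)$ cuts a pair $(a,b)$ form an interval
of length at most $d(a,b)$. Let $N_r(x,y)$ be the number of pairs $(f^ix,f^iz)$ and
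$(f^{-i}y,f^{-i}z)$, $i\ge0$, that are cut by $B(p,r)$. Then
$\int_0^\infty N_r(x,y)\,dr$ is at most the sum in \eqref{eq: sum}, so it is finite
$Q$-almost surely. By Fubini's theorem, Lebesgue-almost every $r$ is such that
$N_r<\infty$ $Q$-almost surely.

Cover $X$ by finitely many balls $B(p_j,\delta/4)$, and choose
$r\in(\delta/4,\delta/2)$ with this property for every center $p_j$. The partition
generated by the balls $B(p_j,r)$ is as required.
\end{proof}

On a shift space this lemma is not needed, since the partition by the zeroth symbol
already satisfies \eqref{eq: names} for all $i\ge1$.

\section{Proof of Theorem \ref{thm: abstract}}\label{sec: proof}

\begin{prop}\label{prop: WB}
Every partition $\xi$ as in Lemma \ref{lem: partition} is Weak Bernoulli.
\end{prop}

\begin{proof}
Write $F=f\times f$, $h=dQ/d(\mu\times\mu)$ and $g=dm/d\mu$, and put
\[
h_N=\frac1N\sum_{k=0}^{N-1}h\circ F^k,\qquad
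g_N=\frac1N\sum_{k=0}^{N-1}g\circ f^k.
\]
Let $G_M$ be the set of $(x,y)$ for which \eqref{eq: names} holds for all $i\ge M$.
We claim that for all $M,N\ge1$ and $n\ge M+N$,
\begin{equation}\label{eq: main}
\beta(n)\le\|h_N-1\|_{L^1(\mu\times\mu)}+\|g_N-1\|_{L^1(\mu)}+2Q(G_M^c).
\end{equation}
The first two terms tend to $0$ as $N\to\infty$, by Lemma \ref{lem: wm} and the
mean ergodic theorem in $L^1$. The third tends to $0$ as $M\to\infty$, by Lemma
\ref{lem: partition}. So the claim proves the proposition.

Fix $\ell\ge0$. Define $u\colon X\times X\to\{-1,0,1\}$ to be the sign of
$\mu(A\cap B)-\mu(A)\mu(B)$ on $A\times B$, for each $A\in\xi_n^{n+\ell}$ and
$B\in\xi_{-n-\ell}^{-n}$. Put $v(x)=u(x,x)$. The double sum in Definition
\ref{defn: WB} is then equal to
\begin{equation}\label{eq: dual}
\int v\,d\mu-\int u\,d(\mu\times\mu).
\end{equation}
Let $0\le k<N$. The value $u(f^{-k}x,f^{-k}y)$ is determined by the atoms
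$\xi(f^ix)$ with $i\ge n-k$ and $\xi(f^{-i}y)$ with $i\ge n+k$. All these indices
are at least $M$. Hence on $G_M$ we may replace both $x$ and $y$ by $z$:
\[
u(f^{-k}x,f^{-k}y)=v(f^{-k}z).
\]
Integrate both sides against $Q$. Since $z$ has distribution $g\,d\mu$, and the
measures $\mu\times\mu$ and $\mu$ are invariant, we obtain
\[
\left|\int u\cdot(h\circ F^k)\,d(\mu\times\mu)-\int v\cdot(g\circ f^k)\,d\mu\right|
\le2Q(G_M^c).
\]
Averaging over $k$ gives the same inequality with $h_N$ and $g_N$ in place of
$h\circ F^k$ and $g\circ f^k$. As $|u|,|v|\le1$, it follows that \eqref{eq: dual}
is at most the right side of \eqref{eq: main}. This bound does not depend on
$\ell$, so the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: abstract}]
Apply Lemma \ref{lem: partition} with $\delta$ an expansivity constant. The atoms
of the partitions $f^{-n}\xi$, $n\in\Z$, form a countable family of Borel sets that
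separates points, so they generate the Borel $\sigma$-algebra. By Propositions
\ref{prop: WB} and \ref{prop: FO}, $\mu$ is Bernoulli.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: A}, \ref{thm: B} and \ref{thm: C}]
Shifts and metric Anosov systems are expansive. So Theorems \ref{thm: B} and
\ref{thm: C} follow from Theorem \ref{thm: abstract}, using Propositions
\ref{prop: shift chart} and \ref{prop: Smale chart} respectively.

In Theorem \ref{thm: A}, the equilibrium state $\mu$ is totally ergodic, by
assumption in case (1) and by Proposition \ref{prop: typical} in case (2). Let
$\I,\J$ be words of lengths $k,n$. If $[\I\J]$ is empty, then \eqref{eq: submult}
is trivial. Otherwise take $x\in[\I\J]$. By \eqref{eq: Gibbs} and
submultiplicativity of $\vp^s$,
\[
\mu([\I\J])\le C_0\,e^{-kP}\vp^s(\A^k(x))\cdot e^{-nP}\vp^s(\A^n(\sigma^kx))
\le C_0^3\,\mu([\I])\mu([\J]).
\]
Thus Theorem \ref{thm: B} applies.
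\end{proof}

\begin{rem}
Expansivity was used only to see that $\xi$ generates. The conclusion of Lemma
\ref{lem: partition} is preserved under finite joins, so in general we obtain an
increasing sequence of Weak Bernoulli partitions with diameters tending to $0$. By
Ornstein's theorem that an increasing union of Bernoulli factors is Bernoulli
\cite{Or}, Theorem \ref{thm: abstract} therefore holds for every homeomorphism of a
compact metric space, provided Bernoulli shifts of infinite entropy are allowed.
\end{rem}

\begin{thebibliography}{OW98}

\bibitem[Al]{Al} N. Alansari, \textit{Ergodic properties of measures with local
product structure}, arXiv:2206.02242.

\bibitem[AT]{AT} D. Aldous and H. Thorisson, \textit{Shift-coupling}, Stochastic
Process. Appl. \textbf{44} (1993), 1--14.

\bibitem[Be]{Be} H. Berbee, \textit{Periodicity and absolute regularity}, Israel J.
Math. \textbf{55} (1986), 289--304.

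\bibitem[BG]{BG} J. Bochi and E. Garibaldi, \textit{Extremal norms for
fiber-bunched cocycles}, J. \'Ec. polytech. Math. \textbf{6} (2019), 947--1004.

\bibitem[Bo]{Bo} R. Bowen, \textit{Smooth partitions of Anosov diffeomorphisms are
weak Bernoulli}, Israel J. Math. \textbf{21} (1975), 95--100.

\bibitem[BP]{BP} C. Butler and K. Park, \textit{Thermodynamic formalism of
$\mathrm{GL}_2(\R)$-cocycles with canonical holonomies}, Discrete Contin. Dyn.
Syst. \textbf{41} (2021), 2141--2166.

\bibitem[CP1]{CPK} B. Call and K. Park, \textit{The $K$-property for subadditive
equilibrium states}, arXiv:2004.13087.

\bibitem[CP2]{CP} B. Call and K. Park, \textit{Bernoulli property of subadditive
equilibrium states}, arXiv:2109.10721.

\bibitem[CH]{CH} N. Chernov and C. Haskell, \textit{Nonuniformly hyperbolic
$K$-systems are Bernoulli}, Ergodic Theory Dynam. Systems \textbf{16} (1996),
19--44.

\bibitem[CHT]{CHT} Y. Coud\`ene, B. Hasselblatt and S. Troubetzkoy,
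\textit{Multiple mixing from weak hyperbolicity by the Hopf argument},
arXiv:1406.4015.

\bibitem[Fe]{Fe} D.-J. Feng, \textit{Equilibrium states for factor maps between
subshifts}, Adv. Math. \textbf{226} (2011), 2470--2502.

\bibitem[FO]{FO} N. Friedman and D. Ornstein, \textit{On isomorphism of weak
Bernoulli transformations}, Adv. Math. \textbf{5} (1970), 365--394.

\bibitem[Le]{Le} F. Ledrappier, \textit{Sur la condition de Bernoulli faible et ses
applications}, Th\'eorie ergodique, Lecture Notes in Math. \textbf{532}, Springer,
1976, 152--159.

\bibitem[MV]{MV} R. Mohammadpour and P. Varandas, \textit{Statistical properties of
equilibrium states for fiber-bunched matrix cocycles and applications},
arXiv:2508.05771.

\bibitem[Mo]{Mo} I. D. Morris, \textit{Totally ergodic generalised matrix
equilibrium states have the Bernoulli property}, Comm. Math. Phys. \textbf{387}
(2021), 995--1050.

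\bibitem[Or]{Or} D. Ornstein, \textit{Two Bernoulli shifts with infinite entropy
are isomorphic}, Adv. Math. \textbf{5} (1970), 339--348.

\bibitem[OW73]{OW73} D. Ornstein and B. Weiss, \textit{Geodesic flows are
Bernoullian}, Israel J. Math. \textbf{14} (1973), 184--198.

\bibitem[OW98]{OW98} D. Ornstein and B. Weiss, \textit{On the Bernoulli nature of
systems with some hyperbolic structure}, Ergodic Theory Dynam. Systems \textbf{18}
(1998), 441--456.

\bibitem[Pa]{Pa} K. Park, \textit{Quasi-multiplicativity of typical cocycles},
Comm. Math. Phys. \textbf{376} (2020), 1957--2004.

\bibitem[Pi]{Pi} M. Piraino, \textit{The weak Bernoulli property for matrix Gibbs
states}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2219--2238.

\bibitem[Wa]{Wa} P. Walters, \textit{An introduction to ergodic theory}, Graduate
Texts in Mathematics \textbf{79}, Springer, 1982.

\end{thebibliography}

\end{document}
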